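# Optimal neighborhood sizes of local search for $k$-means and $k$-median in minor-free metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen-Addad, Klein and Mathieu showed that local search with moves of size $1/\varepsilon^{O(1)}$ is an approximation scheme for $k$-median and $k$-means in edge-weighted graphs that exclude a fixed minor. We determine how large the moves must be. When each client pays the $p$-th power of its distance, the move size that is necessary and sufficient for ratio $1+\varepsilon$ is: (1) $\Theta(\varepsilon^{-p-2})$ in planar graphs and in every nontrivial minor-closed family containing them; (2) $\Theta(\varepsilon^{-p-1}\log(1/\varepsilon))$ in trees and in every family of bounded treewidth containing them; (3) $\Theta(\varepsilon^{-p-1})$ in graphs of pathwidth at most $t$, for every fixed $t\ge2$. In planar graphs the answer is thus $\Theta(\varepsilon^{-3})$ for $k$-median and $\Theta(\varepsilon^{-4})$ for $k$-means.

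## 1 Introduction

We study local search for $k$-median and $k$-means in edge-weighted graphs. The algorithm keeps a set of centers and repeatedly exchanges a few of them for others. Its main parameter is the number $s$ of centers that one move may change.

In general metrics no constant $s$ brings the cost close to optimal: Arya et al. [2] showed that the ratio for $k$-median tends to 3 as $s$ grows. In 2016, Cohen-Addad, Klein and Mathieu [8] considered graphs from a nontrivial minor-closed family, that is, one that omits at least one graph. They proved that there $s=1/\varepsilon^c$ gives ratio $1+\varepsilon$ for some constant $c$. This was the first polynomial-time approximation scheme for either problem in planar graphs.

The constant $c$ was left undetermined. The proof in the arXiv version of [8] uses moves of size $O(\varepsilon^{-12})$, where $\varepsilon$ is an internal parameter polynomially smaller than the final error. For uniform facility location, which has no bound on the number of centers, the same paper needs only $s=O(\varepsilon^{-2})$. Jartoux and Mustafa [13] showed that $\varepsilon^{-2}$ is the right size for several geometric covering and packing problems, so one might expect it to be right for clustering too.

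We show that it is not, and we find the right size up to a constant factor. The bound on the number of centers costs a further factor of $\varepsilon^{-p}$. We also find how the answer depends on the family of graphs.

### 1.1 Results

An instance consists of a connected graph $G$ with nonnegative edge lengths and shortest-path distance $d$, a multiset $C$ of $n$ clients located at vertices, a set $F\subseteq V(G)$ of candidate centers, and an integer $k\le n$. (The problem is trivial for larger $k$.) A *solution* is a nonempty set $S\subseteq F$ with $|S|\le k$. For a fixed positive integer $p$,
$$\operatorname{cost}(S)=\sum_{c\in C}d(c,S)^p .$$
The case $p=1$ is $k$-median and the case $p=2$ is $k$-means. The theorem of [8] is stated for $F=V(G)$. A *move of size $s$* replaces $S$ by a solution $S'$ with $|S\triangle S'|\le s$.

**Algorithm 1** (Local search).

1. Start from any solution $S$.
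2. While some move of size $s$ leads to a solution $S'$ with $\operatorname{cost}(S')<(1-\varepsilon/n)\operatorname{cost}(S)$, replace $S$ by $S'$.
3. Output $S$.

**Theorem 1.1 (Upper bounds).** *For every $p$ there are $c,\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$, the output of Algorithm 1 costs at most $(1+c\varepsilon)\mathrm{OPT}$ in each of the following cases:*

1. *$G$ has no $K_h$ minor, $h\ge3$, and $s\ge c\,h^3\varepsilon^{-p-2}$;*
2. *$G$ has treewidth at most $t$, $t\ge1$, and $s\ge c\,t\,\varepsilon^{-p-1}\log(1/\varepsilon)$;*
3. *$G$ has pathwidth at most $t$, $t\ge1$, and $s\ge c\,t\,\varepsilon^{-p-1}$.*

As usual, the number of iterations is polynomial in the input size and $1/\varepsilon$, and an iteration examines $|F|^{O(s)}$ solutions.

**Theorem 1.2 (Lower bounds).** *For every $p$ there are $c,\varepsilon_0>0$ with the following property. For $0<\varepsilon\le\varepsilon_0$ and each case below, some instance has a solution of cost greater than $(1+\varepsilon)\mathrm{OPT}$ that no move of size $s$ improves at all:*

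1. *$G$ is planar, $F=V(G)$, and $s=c\,\varepsilon^{-p-2}$;*
2. *$G$ is a tree and $s=c\,\varepsilon^{-p-1}\log(1/\varepsilon)$;*
3. *$G$ is a tree of pathwidth at most 2 and $s=c\,\varepsilon^{-p-1}$.*

For a family $\mathcal K$, let $s_{\mathcal K}(\varepsilon)$ be the least $s$ such that, in every instance on a graph of $\mathcal K$, every solution that no move of size $s$ improves costs at most $(1+\varepsilon)\mathrm{OPT}$. Robertson and Seymour proved that excluding a planar minor bounds the treewidth [18], and that excluding a forest bounds the pathwidth [17]. The two theorems therefore give the following.

**Corollary 1.3.** *Let $\mathcal K$ be a nontrivial minor-closed family that contains all trees of pathwidth at most 2. As $\varepsilon\to0$, with constants depending on $p$ and $\mathcal K$,*
$$s_{\mathcal K}(\varepsilon)=\begin{cases}\Theta(\varepsilon^{-p-2})&\text{if $\mathcal K$ contains all planar graphs,}\\ \Theta(\varepsilon^{-p-1}\log(1/\varepsilon))&\text{if $\mathcal K$ contains all trees but not all planar graphs,}\\ \Theta(\varepsilon^{-p-1})&\text{otherwise.}\end{cases}$$

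In particular, the optimal exponent in the minor-free theorem of [8] is $p+2$. No exponent independent of $p$ is possible.

The lower bounds concern the algorithm, not the complexity of the problems. For the very small families that Corollary 1.3 leaves out, such as paths, we prove only the upper bound. We do not claim that the factor $h^3$ is optimal.

### 1.2 Related work

Local search for clustering in general metrics was analyzed by Arya et al. [2] and by Kanungo et al. [14]. Cohen-Addad and Mathieu [9] obtained a bicriteria scheme in the Euclidean plane. Approximation schemes with exactly $k$ centers were given in [8] for Euclidean and minor-free metrics, and independently by Friggstad, Rezapour and Salavatipour [12] for doubling metrics. For planar graphs, Cohen-Addad, Pilipczuk and Pilipczuk [10] and Braverman et al. [4] accelerated the search for a move by reducing the set of candidates. They take the move size from [8]. For Euclidean inputs, nearly optimal running times are obtained without local search [7].

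The analysis of local search through separators in an exchange graph goes back to Mustafa and Ray [16] and to Chan and Har-Peled [5]. It relies on the $r$-divisions of Frederickson [11]. Chaplick et al. [6] handled a cardinality constraint in coverage problems by means of color-balanced divisions. The closest lower bound that we know is that of Jartoux and Mustafa [13], who construct locally expanding planar graphs. Our grid in Section 5.3 plays the same role.

## 2 Techniques

### 2.1 One move instead of a division

The analysis in [8] cuts the union of a local optimum and a global optimum into regions. It then groups many regions together to obtain moves that do not increase the number of centers, and this grouping is expensive. We construct a single move that carries a prescribed fraction of the total gain and the same fraction of the change in the number of centers.

**Definition 2.1.** Let $\Gamma=(V,E)$ be a graph with weights $w:V\to(0,1]$ and two further functions $f,b:V\to\mathbb R$. For $\theta\in(0,1]$, a *$\theta$-share* consists of disjoint sets $I,B\subseteq V$ and a vector $x\in[0,1]^V$ such that:

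- every neighbor of a vertex of $I$ lies in $I\cup B$;
- $x=1$ on $I$, and $x=0$ outside $I\cup B$;
- $\sum_u x_u\psi(u)=\theta\sum_u\psi(u)$ for each $\psi\in\{w,f,b\}$.

**Theorem 2.2.** *If $\theta\,w(V)\le Q$, then there is a $\theta$-share with*

1. *$w(B)=O(h^{3/2}\sqrt Q+h^3)$ if $\Gamma$ has no $K_h$ minor;*
2. *$w(B)=O(t\log(2+Q/t))$ if $\Gamma$ has treewidth at most $t$;*
3. *$w(B)=O(t)$ if $\Gamma$ has pathwidth at most $t$.*

The bounds do not depend on the size of $\Gamma$. The proof, in Section 6.2, alternates separators with rounding in the style of Beck and Fiala [3].

### 2.2 Couples

Three ideas come from [8]. We contract Voronoi cells to obtain a minor of $G$. We delete a few optimal centers, chosen through a 3-coloring, to pay for the separator. And we treat separately the local and optimal centers that correspond one to one.

Our treatment of these pairs is different. We define them by distances, not by shared clients, and call them *couples*. A couple whose members are $\varepsilon$ times closer to each other than to the rest of the optimum can be left out of the move. The other couples can be given weights between $\varepsilon^p$ and 1 so that cutting a couple costs only its weight. A move of weight $R$ then changes $O(R/\varepsilon^p)$ centers.

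### 2.3 Tightness

The lower bounds follow the same two steps. We first build an exchange graph in which every profitable exchange closes more than $R$ centers. We then attach about $\varepsilon^{-p}$ light couples to each center. Closing a center is slightly too expensive unless many of its couples move as well.

On trees, the extra logarithm is arithmetic. We use two kinds of balanced binary trees, whose sizes are chosen so that a large part of one cannot match the size of a part of the other unless logarithmically many edges are cut.

## 3 Preliminaries

Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $p$. For a function $\psi$ and a set $A$, we write $\psi(A)=\sum_{u\in A}\psi(u)$. We use $(a+b)^p\le2^p(a^p+b^p)$ without comment.

Attaching leaves to a graph creates no $K_h$ minor for $h\ge3$. It does not increase a treewidth of at least 1, and it increases the pathwidth by at most 1.

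We need a weighted form of the separator theorem of Alon, Seymour and Thomas [1]. Up to the dependence on $h$, it also follows from the bound of Marx, Pilipczuk and Węgrzycki [15] on weighted treewidth. Section 6.1 gives a short proof that adapts the argument of [1].

**Lemma 3.1.** *Let $\Gamma$ have no $K_h$ minor, and let its vertices have weights in $(0,1]$ of total at most $T$, where $T\ge1$. Then there is a vertex set of weight at most $h^{3/2}\sqrt T$ whose deletion leaves only components of weight at most $T/2$.*

## 4 Clusters in minor-closed graphs: Proof of Theorem 1.1

Assume $\varepsilon\le1/8$. Let $L$ be the output of Algorithm 1, let $O$ be an optimal solution, and put $Z=\operatorname{cost}(L)+\operatorname{cost}(O)$. We may assume $Z>0$. We may also assume $k\ge2$, since otherwise one move reaches $O$.

By repeating centers, regard each of $L$ and $O$ as a set of exactly $k$ labeled *sites*. Sites with different labels are distinct even when they occupy the same vertex. For a nonempty set $M$ of sites, put $\operatorname{gain}(M)=\operatorname{cost}(L)-\operatorname{cost}(M)$. The stopping rule gives
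$$\operatorname{gain}(M)\le\frac{\varepsilon}{n}\operatorname{cost}(L)\qquad\text{whenever } |M|\le k\text{ and }|M\triangle L|\le s. \tag{1}$$

Let $R\ge1/\varepsilon$ be a parameter, to be fixed at the end. No hidden constant depends on it.

### 4.1 Couples and spare centers

For $o\in O$, let $D(o)$ be the distance from $o$ to the nearest other site of $O$, and let
$$L(o)=\{\ell\in L: d(\ell,o)<D(o)/4\}.$$
These sets are pairwise disjoint by the triangle inequality. Call $o$ *lonely* if $L(o)=\emptyset$. If $L(o)=\{\ell\}$, call $(\ell,o)$ a *couple*. The couple is *tight* if $d(\ell,o)\le\varepsilon D(o)$, and *loose* otherwise. For every couple,
$$d(o,L)=d(o,\ell)<D(o)/4\le d(o,v)\qquad\text{for all sites }v\notin\{\ell,o\}. \tag{2}$$

Let $m_0$ be the number of lonely sites and $m_1$ the number of loose couples. Since $\sum_o|L(o)|\le|O|$, at most $m_0$ sites have $|L(o)|\ge2$. Hence at most $2m_0$ sites of $O$ are in no couple, and the same holds for $L$. Define
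$$m=\max\{1,m_0,\varepsilon^pm_1\},\qquad\lambda=Z/m,\qquad\theta=\min\{1,R/m\}.$$
As $m\le k\le n$, we have $\theta\ge1/n$. Put $j=0$ if $m\le R$, and $j=\lceil\varepsilon m\rceil$ otherwise. In both cases $j\le2\varepsilon m\le m/3$.

**Lemma 4.1.** *One can delete $j$ sites of $O$, none of them in a tight couple, so that the remaining set $O'$ satisfies $\operatorname{cost}(O')\le\operatorname{cost}(O)+O(\varepsilon)Z$.*

*Proof.* Suppose $j>0$, so that $m>1$. If $m=m_0$, let $P$ be the set of lonely sites and $\alpha=4$. Otherwise let $P$ be the set of $O$-sites of loose couples and $\alpha=1/\varepsilon$. In both cases $|P|\ge m$, $\alpha^p/|P|=O(1/m)$, and $D(o)\le\alpha\,d(o,L)$ for all $o\in P$.

Let $c$ be a client served by $o\in P$ in $O$. Then $d(o,L)\le d(c,O)+d(c,L)$. So sending $c$ to the site of $O$ nearest to $o$ costs $O(\alpha^p)\big(d(c,O)^p+d(c,L)^p\big)$. Summed over the clients of all sites of $P$, this is $O(\alpha^pZ)$.

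Draw an arc from each site of $O$ to a nearest other site of $O$. This digraph has outdegree one, so it has a proper 3-coloring. Some color class contains at least $|P|/3\ge j$ sites of $P$. Delete the $j$ of them whose clients are cheapest to reassign. The heads of their arcs survive, so the cost rises by at most $(3j/|P|)\cdot O(\alpha^pZ)=O(jZ/m)=O(\varepsilon)Z$. ∎

From now on, *sites* are the elements of $L\cup O'$, and we keep only the couples whose $O$-site lies in $O'$. The numbers $D(o)$ retain their original values, so (2) still holds.

### 4.2 The exchange graph

Attach each site to its vertex as a new leaf, by an edge of length zero. Take a spanning shortest-path forest whose roots are these leaves, and contract each tree to its root. The resulting graph $\Gamma$ has the sites as its vertices. For a client $c$, put
$$\ell_c=d(c,L),\qquad o_c=d(c,O'),\qquad r_c=\max\{\ell_c,o_c\}.$$
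By Lemma 4.1, $\sum_cr_c^p=O(Z)$.

**Lemma 4.2.** *(a) For each client $c$ there is an edge $e_c$ of $\Gamma$ that joins $L$ to $O'$ and has both ends within distance $r_c$ of $c$. (b) The two sites of a couple are adjacent in $\Gamma$.*

*Proof.* Suppose that $z$ lies on a shortest path from a vertex $y$ to a site $v$. The root of the tree containing $z$ is at distance at most $d(z,v)$ from $z$, and hence at most $d(y,v)$ from $y$.

For (a), walk along shortest paths from the $L$-site nearest to $c$, through $c$, to the $O'$-site nearest to $c$. All trees visited have roots within distance $r_c$ of $c$. At some step the walk passes from a tree rooted in $L$ to a tree rooted in $O'$.

For (b), take $y=o$ and $v=\ell$. By (2), a shortest path from $o$ to $\ell$ visits only the trees of $o$ and $\ell$. ∎

Credit each client to one nearest site of $L\cup O'$. For a site $v$, define
$$\varphi(v)=\sum_{c\text{ credited to }v}|\ell_c^p-o_c^p|,\qquad\rho(v)=\sum_{c:\,v\in e_c}r_c^p .$$
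Both functions have total $O(Z)$. Moreover,
$$\operatorname{cost}(L)=\sum_cr_c^p-\varphi(L),\qquad\operatorname{cost}(O')=\sum_cr_c^p-\varphi(O').$$

Let $M$ be a set of sites. Call $c$ *exposed* if $M$ contains neither end of $e_c$, and define its *excess* as $\max\{0,d(c,M)^p-r_c^p\}$. A client credited to a site of $M$ pays $r_c^p-|\ell_c^p-o_c^p|$. Any other client pays at most $r_c^p$, plus its excess if it is exposed. Therefore
$$\operatorname{gain}(M)\ \ge\ \varphi(M\setminus L)-\varphi(L\setminus M)-(\text{total excess of the exposed clients}). \tag{3}$$

**Lemma 4.3.** *Let $(\ell,o)$ be a couple with at least one site in $M$. Let $c$ be an exposed client such that $e_c$ has an end in this couple.*

*(a) If that end is $o$, the excess of $c$ is at most $3^pr_c^p$.*

*(b) If the couple is tight, the excess of $c$ is at most $c_1\varepsilon r_c^p$, where $c_1$ depends only on $p$.*

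*Proof.* Put $\delta=d(\ell,o)$, so that $d(c,M)\le r_c+\delta$. The other end $v$ of $e_c$ is outside the couple, because $c$ is exposed. In case (a) we have $v\in L$, so $\delta\le d(o,v)\le2r_c$. In case (b), inequality (2) gives $D(o)/4\le d(o,v)\le\delta+2r_c$. Thus $\delta\le4\varepsilon(\delta+2r_c)$, and so $\delta\le16\varepsilon r_c$. ∎

**Lemma 4.4.** *The sum of $\varphi(o)-\varphi(\ell)$ over all tight couples is at most $O(\varepsilon)Z$.*

*Proof.* Take $M=L-\ell+o$. Every exposed client has $\ell\in e_c$. By (1), (3) and Lemma 4.3(b),
$$\varphi(o)-\varphi(\ell)\le\frac{\varepsilon}{n}\operatorname{cost}(L)+c_1\varepsilon\rho(\ell).$$
Now sum over the at most $k\le n$ tight couples. ∎

### 4.3 Units

Call a loose couple $(\ell,o)$ *light* if $\varphi(o)+\rho(o)\le\lambda$. Obtain $\Gamma'$ from $\Gamma$ by deleting the sites of all tight couples and contracting each light couple. By Lemma 4.2(b), $\Gamma'$ is a minor of $\Gamma$. Its vertices are called *units*, and they form a set $\mathcal U$. Each unit is a light couple or a *single* site.

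A single has weight $w=1$. A light couple has weight
$$w=\max\{\varepsilon^p,\ (\varphi(o)+\rho(o))/\lambda\}\le1 .$$
For a unit $u$, define
$$b(u)=|u\cap O'|-|u\cap L|,\qquad f(u)=\varphi(u\cap O')-\varphi(u\cap L)-c_1\varepsilon\,\rho(u\cap L).$$

**Lemma 4.5.** *For a constant $c_0$ depending only on $p$,*
$$w(\mathcal U)\le c_0m,\qquad b(\mathcal U)=-j,\qquad f(\mathcal U)\ge\operatorname{cost}(L)-\operatorname{cost}(O)-O(\varepsilon)Z .$$

*Proof.* There are three kinds of singles. At most $4m_0$ were never in a couple. At most $j$ lost their partner in Lemma 4.1. The others belong to loose couples that are not light, and there are $O(Z/\lambda)=O(m)$ of those. The light couples have total weight at most $\varepsilon^pm_1+O(Z/\lambda)=O(m)$. This proves the first claim.

The second claim holds because $|O'|=k-j$ and each tight couple has one site on each side. The third follows from $\varphi(O')-\varphi(L)=\operatorname{cost}(L)-\operatorname{cost}(O')$, together with Lemmas 4.1 and 4.4 and $\rho(L)=O(Z)$. ∎

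### 4.4 The move

Let $(I,B,x)$ be a $\theta$-share of $\Gamma'$. Form $M$ from $L$ as follows: remove the $L$-sites of the units in $I$, add the $O'$-sites of the units in $I$, and add the single $O'$-sites in $B$.

**Lemma 4.6.** *The set $M$ satisfies*
$$|M|\le k-\theta j+w(B),\qquad|M\triangle L|\le\frac{2\,(\theta w(\mathcal U)+w(B))}{\varepsilon^p},\qquad\operatorname{gain}(M)\ge\theta f(\mathcal U)-O(\lambda)\,w(B).$$

*Proof.* The number $|M|-k$ equals $b(I)$ plus the number of single $O'$-sites in $B$. Since $\sum_ux_ub(u)=-\theta j$, the number $b(I)$ is at most $-\theta j$ plus the number of single $L$-sites in $B$. Singles have weight 1, so the first bound follows.

Each unit has at most two sites and weight at least $\varepsilon^p$. Also $w(I)\le\theta w(\mathcal U)$. This gives the second bound.

For the third, let $c$ be exposed and write $e_c=\ell^*o^*$. The unit of $\ell^*$ is in $I$. There are two cases.

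- The site $o^*$ is in a tight couple. Its partner is in $M$, so the excess of $c$ is at most $c_1\varepsilon r_c^p$ by Lemma 4.3(b). These excesses are covered by the terms $c_1\varepsilon\rho(\ell^*)$ in $f(I)$.
- The site $o^*$ is in a unit $u$. This unit is equal or adjacent to that of $\ell^*$, so $u\in I\cup B$. As $o^*\notin M$, the unit $u$ is a light couple in $B$, and its $L$-site is in $M$. By Lemma 4.3(a), the total excess arising from $u$ is at most $3^p\rho(o^*)\le3^p\lambda w(u)$.

By (3), therefore,
$$\operatorname{gain}(M)\ge f(I)+\sum_{\text{single }o\in B\cap O'}\varphi(o)-3^p\lambda\,w(B).$$
Finally, consider $x_uf(u)$ for $u\in B$. It is at most $\varphi(u)$ for a single $O'$-site, at most $0$ for a single $L$-site, and at most $\lambda w(u)$ for a light couple. So the right-hand side is at least $\sum_ux_uf(u)-O(\lambda)w(B)$, and $\sum_ux_uf(u)=\theta f(\mathcal U)$. ∎

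*Proof of Theorem 1.1.* The graph $\Gamma'$ is a minor of $G$ with leaves attached, and $\theta w(\mathcal U)\le c_0R$. For a sufficiently large constant $c'$ depending on $p$, choose
$$R=c'h^3\varepsilon^{-2},\qquad R=c't\,\varepsilon^{-1}\log(1/\varepsilon),\qquad R=c't\,\varepsilon^{-1}$$
in the three cases respectively.

If $m>R$, Theorem 2.2 with $Q=c_0R$ gives a $\theta$-share with $w(B)\le\varepsilon R=\theta\varepsilon m\le\theta j$. If $m\le R$, then $\theta=1$, and we take $I=\mathcal U$ and $B=\emptyset$. In both cases $w(B)\le\theta j$ and $\lambda w(B)\le\theta\varepsilon Z$.

By Lemma 4.6, $|M|\le k$ and $|M\triangle L|=O(R/\varepsilon^p)$, which is at most $s$ when $c$ is large enough. So (1) applies. With Lemmas 4.5 and 4.6 it gives
$$\theta\big(\operatorname{cost}(L)-\operatorname{cost}(O)-O(\varepsilon)Z\big)\le\operatorname{gain}(M)\le\frac\varepsilon n\operatorname{cost}(L)\le\theta\varepsilon Z .$$
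Hence $\operatorname{cost}(L)-\operatorname{cost}(O)\le O(\varepsilon)\big(\operatorname{cost}(L)+\operatorname{cost}(O)\big)$. For small $\varepsilon$, this is the theorem. ∎

## 5 Tightness of the results: Proof of Theorem 1.2

Throughout this section, $\delta>0$ is a rational number that is sufficiently small in terms of $p$.

### 5.1 Rigid templates

A *template* is a bipartite graph $H$ with sides $X,Y$, in which some components are marked *rich*, such that:

- $|X|=|Y|$, all degrees are at most 4, and no vertex of $Y$ is isolated;
- the rich components together contain at least $|X|/3$ more vertices of $Y$ than of $X$.

For a vertex cover $K$ of $H$, we use the following notation:

- $U=X\setminus K$, and $U^+$ is the part of $U$ in rich components;
- $e$ is the number of edges with both ends in $K$;
- $b=|K|-|X|$, and $b^+$ is the same difference taken within the rich components.

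Counting edges gives
$$\sum_{y\in K\cap Y}\deg y=e+\sum_{x\in U}\deg x. \tag{4}$$
The same count within the rich components gives
$$b^+\le e+4|U^+|. \tag{5}$$

**Definition 5.1.** A template is *$R$-rigid* if $\delta b^+\le e+|b|$ for every vertex cover with $|U|\le R$.

### 5.2 From templates to instances

Given a template, put $N=\lceil\delta^{-p}\rceil$. For a vertex $v$ of $H$, put
$$\omega(v)=1-\frac{\deg v}{8}+\begin{cases}\delta/16&\text{if $v$ is in a rich component,}\\0&\text{otherwise.}\end{cases}$$
Thus $1/2\le\omega(v)\le2$. We give the clients rational weights, which become multiplicities after scaling. Construct $G$ as follows.

- Replace each edge of $H$ by 128 parallel paths, each made of two edges of length 1. Their middle vertices are *link vertices*, and each carries a client of weight $1/64$.
- Put a client of weight $\omega(y)/2^p$ at each $y\in Y$.
- Attach $N$ *arms* to each $x\in X$. An arm has five vertices: $a,g,\ell$ and two *midpoints*. The edge $xa$ has length 1 and the edge $ag$ has length 2. Each midpoint is joined to both $g$ and $\ell$ by edges of length $\delta$. Each midpoint carries a client of weight 2, and $a$ carries a client of weight $\omega(x)/((2^p-1)N)$.
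- Connect the components by bridges of length 10 between vertices of $X$.

Let $F=V(G)$. Let $L$ consist of $X$ and the vertex $\ell$ of every arm, and let $k=|L|$. There are more than $k$ clients.

Call a set *regular* if it consists of a vertex cover $K$ of $H$ and exactly one of $g,\ell$ from each arm. An arm is *switched* if $g$ is chosen. For the analysis, put $\Phi(S)=\operatorname{cost}(S)+|S|$.

**Lemma 5.2.** *If $S$ is regular and has $\sigma$ switched arms, then*
$$\Phi(S)-\Phi(L)=\frac e8-\frac{\delta b^+}{16}+E,\qquad\text{where}\quad E\ge\max\Big\{0,\ \frac{\delta}{2N}(N|U|-\sigma)\Big\}.$$
*Moreover, $E=0$ if all arms are switched.*

*Proof.* Link clients and midpoint clients pay the same amount in every regular set. The client at $y$ pays $0$ if $y\in K$, and $\omega(y)$ otherwise.

If $x\in K$, the clients at its vertices $a$ are at distance 1 from $S$. If $x\in U$, they are at distance 2 on switched arms and $2+2\delta$ on the other arms. So closing $x$ costs $\omega(x)$, plus, for each of its unswitched arms,
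$$\frac{\omega(x)\,\big((2+2\delta)^p-2^p\big)}{(2^p-1)N}\ge\frac{\delta}{2N}.$$
Let $E$ be the sum of these additional terms. Then
$$\Phi(S)-\Phi(L)=\sum_{y\in K\cap Y}(1-\omega(y))-\sum_{x\in U}(1-\omega(x))+E,$$
and (4) finishes the proof. ∎

**Lemma 5.3.** *For every solution $S$ there are a regular set $S'$ and a number $\iota\ge0$ such that*
$$\Phi(S')\le\Phi(S)-\iota/16,\qquad\big||S'|-|S|\big|\le\iota,$$
*and $S'$ has at most $|S\triangle L|$ switched arms.*

*Proof.* Let $z$ be the number of link vertices in $S$. Let $u$ be the number of edges of $H$ with no end in $S$; call these *uncovered*. An arm is *good* if $S$ contains exactly one of its vertices and that vertex is not $a$. Otherwise it is *bad*.

To form $S'$, delete all link vertices and add the $X$-end of every uncovered edge. On a good arm, keep the center if it is $\ell$, and otherwise use $g$. On a bad arm, use $\ell$ alone. If bad arm $i$ had $n_i$ centers, put
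$$\iota=z+u+\sum_{i\text{ bad}}\max\{1,n_i-1\}.$$
The claims on the size and on the switched arms are immediate. We bound the rise in cost for each type of client.

- *Link clients* are at distance 1 from $S'$. Unless such a client is itself in $S$, its distance from $S$ is at least 1, and at least 2 on an uncovered edge. Their cost rises by at most $z/32-2u$.
- *The client at $y$* can pay more only if $S$ contains a link vertex adjacent to $y$. The rise is at most $\omega(y)\le7/8+\delta/16$. Charge it to that link vertex.
- *The midpoint clients of an arm* pay $4\delta^p$ in $S'$. In $S$ they pay at least this much if the arm is good. They pay at least 8 if the arm has no center other than $a$.
- *The client at $a$* pays $O(1/N)=O(\delta)$ in $S'$. If its arm is bad, charge this to the arm. If its arm is good, it can pay more only if $x\notin S'$, the arm is unswitched, and $S$ has a center at distance 1 from $x$. These rises total $O(\delta)$ over the arms of $x$. Charge them to that center if it is a link vertex. Otherwise it is the vertex $a$ of a bad arm, and we charge that arm.

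Now include the change in the number of centers. The contributions to $\Phi(S')-\Phi(S)$ are at most:

- $-1+1/32+7/8+O(\delta)\le-1/16$ for each link vertex of $S$;
- $1-2$ for each uncovered edge;
- $-(n_i-1)+O(\delta)$ for each bad arm with $n_i\ge2$;
- $1-8+O(\delta)$ for every other bad arm.

Their sum is at most $-\iota/16$. ∎

**Lemma 5.4.** *If the template is $R$-rigid, then no move of size $RN/2$ improves $L$, and $\operatorname{cost}(L)\ge(1+\delta/960)\,\mathrm{OPT}$.*

*Proof.* Let $|S|\le k$ and $|S\triangle L|\le RN/2$. Take $S'$ and $\iota$ from Lemma 5.3, and let $U,e,b,b^+,E$ refer to $S'$. Then $|b|=\big||S'|-k\big|\le\iota+(k-|S|)$. Hence
$$\operatorname{cost}(S)-\operatorname{cost}(L)=\Phi(S)-\Phi(L)+(k-|S|)\ \ge\ \frac e8+\frac{|b|}{16}-\frac{\delta b^+}{16}+E .$$
If $|U|\le R$, this is nonnegative by rigidity. If $|U|>R$, then $S'$ has at most $N|U|/2$ switched arms, so $E\ge\delta|U|/4$. By (5), $\delta b^+/16\le\delta e/16+\delta|U|/4$, so the right-hand side is again nonnegative.

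Next consider the regular set with $K=Y$ and all arms switched. It has $k$ centers, and $e=E=0$ and $b^+\ge|X|/3$. By Lemma 5.2 it is cheaper than $L$ by at least $\delta|X|/48$. On the other hand, $\operatorname{cost}(L)\le20|X|$. Indeed, the link clients pay at most $8|X|$, the clients in $Y$ at most $2|X|$, and the arms at most $(2+4N\delta^p)|X|\le10|X|$. ∎

### 5.3 Three templates

**The grid.** Let $R=1/(16\delta^2)$, and take a $t\times t$ grid with $t>R$. Subdivide each edge once. Put the grid nodes in $X$ and the subdivision vertices in $Y$, and mark this component rich. Add $t^2-2t$ isolated vertices to $X$, not marked rich. This is a planar template.

Suppose $|U|\le R$. Every row or column that meets $U^+$ contains a grid edge with exactly one end in $U^+$. The subdivision vertex of this edge and its other end are both in $K$, so the edge contributes to $e$. The number of such rows and columns is at least $2\sqrt{|U^+|}$, so $e\ge2\sqrt{|U^+|}$. By (5),
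$$\delta b^+\le\delta(1+2\sqrt R)\,e\le e .$$
The template is $R$-rigid.

For the other two templates, let $A$ be a tree with $\nu$ nodes and maximum degree at most 3. Form $\widehat A$ by subdividing each edge once and then attaching leaves to the nodes until every node has degree 3. Call the $2\nu+1$ new vertices *connectors*.

**The path.** Let $R=1/(8\delta)$, and let $A$ be a path with $\nu>R$ nodes. Take $\widehat A$ as a rich component, with its nodes in $X$. Add $\nu+1$ isolated vertices to $X$, not marked rich. If $0<|U^+|\le R$, then $e\ge1$ as above. So (5) gives $\delta b^+\le\delta(1+4R)e\le e$ for every cover with $|U|\le R$. The template is $R$-rigid.

**Two binary trees.** Let $A_\nu$ be the tree consisting of a root and the subtrees $A_{\lfloor(\nu-1)/2\rfloor}$ and $A_{\lceil(\nu-1)/2\rceil}$, where $A_0$ is empty. By induction, if a node at depth $i$ has a subtree of $\nu_i$ nodes, then $\nu_i+1$ is $(\nu+1)/2^i$ rounded up or down. In particular $|\nu_i-\nu/2^i|\le2$ and $i<\log_2(\nu+1)$.

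For a small absolute constant $\gamma>0$, put
$$q=\lceil\log_2(1/\delta)\rceil,\qquad\nu=q2^q,\qquad R=\gamma q/\delta,\qquad J=8\delta R=8\gamma q .$$
Let $\Sigma$ be the set of sums of at most $2J$ terms of the form $\pm2^{-i}$ with $0\le i\le2q$. If $\gamma$ is small and $q$ is large, then
$$|\Sigma|\le\binom{4q+2+\lfloor2J\rfloor}{\lfloor2J\rfloor}\le2^{q/4}.$$
We claim that some integer $\nu'\in[\nu,2\nu]$ satisfies
$$|\nu\xi-\nu'\xi'|>9J\qquad\text{for all }\xi,\xi'\in\Sigma\text{ with }\xi'\ge\frac1{8q}. \tag{6}$$
Indeed, each pair $(\xi,\xi')$ rules out at most $144Jq+1=O(q^2)$ integers, and $O(q^2)\,2^{q/2}<\nu$.

The template consists of $\nu'+1$ rich copies of $\widehat A_\nu$, with their nodes in $X$, and $\nu+1$ unmarked copies of $\widehat A_{\nu'}$, with their nodes in $Y$. The rich components have $(\nu+1)(\nu'+1)$ more vertices in $Y$ than in $X$, and the other components have the same surplus in $X$. Also $|X|\le3(\nu+1)(\nu'+1)$. So this is a template, and it is a forest.

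**Lemma 5.5.** *This template is $R$-rigid.*

*Proof.* Suppose that a cover has $|U|\le R$ and $e+|b|<\delta b^+$. By (5), $e+|b|<\delta e+4\delta R$, and so
$$e+|b|<J.$$
Let $T$ be the set of nodes of rich trees that are not in $K$. Let $T'$ be the set of nodes of the other trees that are in $K$. Then $|T|\le R$, and $|T'|\le e+4R\le5R$ by (4). Since $5R<\nu$, neither set contains all the nodes of a tree.

Call an edge of one of the underlying binary trees *cut* if exactly one of its ends is in $T\cup T'$. Each cut edge contributes 1 to $e$. Each component of $T$ or $T'$ is incident with a cut edge, so there are no more components than cut edges.

We first compare $|T|$ with $|T'|$. A set of $\tau$ nodes that induces $\kappa$ components is adjacent to exactly $2\tau+\kappa$ connectors.

- In the rich trees, $K$ contains all connectors adjacent to $T$. Hence $b^+-|T|$ is the number of components of $T$ plus the number of further connectors in $K$. Each further connector contributes to $e$.
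- In the other trees, a connector can be outside $K$ only if all its neighbors are in $T'$. The number of connectors with all neighbors in $T'$ is $2|T'|$, plus the number of components of $T'$, minus the number of cut edges in these trees. Each of these connectors that stays in $K$ contributes to $e$. Hence $(b-b^+)+|T'|$ is the number of these cut edges, minus the number of components, plus the number of these connectors that stay.

In each case the quantity lies between 0 and the part of $e$ that comes from the trees concerned. Therefore
$$b^+\le|T|+e,\qquad\big||T|-|T'|\big|\le|b|+e<J .$$
If $e=0$, then $T=\emptyset$ and $b^+\le0$, contrary to assumption. So $e\ge1$, which gives $b^+>1/\delta$ and $|T'|>1/\delta-2J$.

We now compute these sizes from the cut edges. Within one tree, the indicator function of $T$ is a signed sum of indicator functions of rooted subtrees. There is one term for the subtree below each cut edge, and one for the whole tree if its root is in $T$. Every tree that meets $T$ has a cut edge, so there are at most $2J$ terms in all. The same holds for $T'$. All depths are at most $2q$. Thus there are $\xi,\xi'\in\Sigma$ with
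$$\big||T|-\nu\xi\big|\le4J,\qquad\big||T'|-\nu'\xi'\big|\le4J .$$
It follows that $|\nu\xi-\nu'\xi'|<9J$. Since $\nu'\le2\nu\le4q/\delta$, it also follows that
$$\xi'\ge\frac{1/\delta-6J}{4q/\delta}\ge\frac1{8q}.$$
This contradicts (6). ∎

*Proof of Theorem 1.2.* Choose a rational $\delta\in[1000\varepsilon,2000\varepsilon]$ and apply Lemma 5.4. The grid template gives a planar graph with $F=V(G)$ and $RN/2=\Omega(\varepsilon^{-p-2})$. This is case 1.

For the other two templates, restrict $F$ to $X$, $Y$ and the vertices $g,\ell$ of the arms. Both solutions compared in Lemma 5.4 remain available. Merge each group of parallel paths into one path, adding up the weights of their clients. No distance between a client and a candidate changes, and $G$ becomes a tree.

The two binary trees give $RN/2=\Omega(\varepsilon^{-p-1}\log(1/\varepsilon))$, which is case 2. The path gives $RN/2=\Omega(\varepsilon^{-p-1})$. Here we place the bridges so that they extend the subdivided path $A$ through the isolated vertices of $X$. Then $G$ is a path with pendant paths attached, so its pathwidth is at most 2. This is case 3. ∎

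If the parallel paths are not merged, the bounds of cases 2 and 3 hold with $F=V(G)$ on graphs of treewidth 2. If the clients must be distinct vertices, multiplicities can be replaced by leaves attached with edges of length zero.

## 6 Postponed proofs

### 6.1 Proof of Lemma 3.1

Put $a=\sqrt{hT}$. Call a vertex set *big* if it is connected and has weight greater than $T/2$. Any two big sets intersect. Suppose for a contradiction that deleting any set of weight at most $ha$ leaves a big component. Write $N(K)$ for the set of vertices outside $K$ that have a neighbor in $K$.

A *configuration* consists of a big set $K$ and connected sets $P_1,\dots,P_j$ such that:

- the $j+1$ sets are pairwise disjoint and pairwise adjacent;
- $N(K)\subseteq\bigcup_iP_i$, and $w(N(K)\cap P_i)\le a$ for every $i$.

A big component of $\Gamma$, with $j=0$, is a configuration. Choose one with $|K|$ minimum. Since there is no $K_h$ minor, $j\le h-2$. For $Y\subseteq K$ with $w(Y)\le a$, deleting $N(K)\cup Y$ therefore leaves a big component $K_Y$. It meets $K$, so it is a component of $\Gamma[K]-Y$.

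No nonempty connected $Y\subseteq K$ of weight at most $a$ is adjacent to every $P_i$. Otherwise $K_Y$, together with those of $P_1,\dots,P_j,Y$ that are adjacent to it, would be a smaller configuration. In particular $j\ge1$.

Let $A_i$ be the set of vertices of $K$ adjacent to $P_i$. For $v\in K$, let $\psi_i(v)$ be the least weight of a walk in $K$ that starts in $A_1$, visits $A_1,\dots,A_i$ in this order, and ends at $v$. Repeated vertices are counted with multiplicity. By the previous paragraph, $\psi_j(v)>a$ for all $v$. For $\tau\in(0,a]$, put
$$Y_\tau=\{v\in K:\ \psi_i(v)-w(v)<\tau\le\psi_i(v)\text{ for some }i\}.$$
The average of $w(Y_\tau)$ over $\tau$ is at most $j\sum_vw(v)^2/a\le hT/a=a$. Fix $\tau$ such that $Y=Y_\tau$ has weight at most $a$.

We claim that $K_Y$ misses some $A_i$. If not, take a walk in $K_Y$ that starts in $A_1$ and visits $A_1,\dots,A_j$ in order. Follow the value $\psi_i(v)$, where $v$ is the current vertex and $i$ is the number of sets visited so far. This value starts at the weight of the first vertex and ends above $a$. It rises by at most $w(v)$ on a step to $v$, and it does not rise when $i$ increases. So the vertex at which it first reaches $\tau$ lies in $Y$, a contradiction.

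Say $K_Y\cap A_1=\emptyset$. Let $P$ be the component of $\Gamma[P_1\cup(K\setminus K_Y)]$ that contains $P_1$. Let $K'$ be the component of $\Gamma[K\setminus P]$ that contains $K_Y$. Since $\emptyset\ne A_1\subseteq P$, the set $K'$ is smaller than $K$.

Suppose $u\in P$ is adjacent to $v\in K'$. Then $v\in K_Y$, since otherwise $v$ would belong to $P$. Hence $u\notin P_1$, and so $u\in Y$. Thus $w(N(K')\cap P)\le a$. Now $K'$, together with those of $P,P_2,\dots,P_j$ that are adjacent to it, is a smaller configuration. This is a contradiction. ∎

### 6.2 Proof of Theorem 2.2

**Cases 1 and 2.** In case 1, put $\sigma(T)=h^{3/2}\sqrt T$ and $T_*=144h^3$. In case 2, put $\sigma(T)=2t$ and $T_*=24t$. For $T\ge T_*$ we have $\sigma(T)\le T/12$.

For such $T$, every induced subgraph of weight at most $T$ has a separator of weight at most $\sigma(T)$ that leaves components of weight at most $T/2$. In case 1 this is Lemma 3.1, and in case 2 a suitable bag of a tree decomposition serves. Group the components into two sets of weight at most $2T/3$, and add the separator to both. This covers the subgraph by sets $A_1,A_2$ of weight at most $3T/4$, with $w(A_1\cap A_2)\le\sigma(T)$ and with no edge between $A_1\setminus A_2$ and $A_2\setminus A_1$.

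We maintain a family of *pieces*. A piece $P$ has a vertex set $A_P$, a boundary $\partial P\subseteq A_P$, and a value $x_P\in[0,1]$. It is *fractional* if $0<x_P<1$. Every vertex is *owned* by exactly one piece that contains it, and $\psi(P)$ denotes the sum of $\psi$ over the vertices that $P$ owns. Put $T_i=(3/4)^iw(V)$. At the start of round $i=0,1,\dots$, the following will hold.

1. A vertex of $A_P\setminus\partial P$ lies in no other piece and has all its neighbors in $A_P$.
2. $\sum_Px_P\psi(P)=\theta\psi(V)$ for $\psi\in\{w,f,b\}$.
3. At most four pieces are fractional, and each of them has $w(A_P)\le T_i$.

Initially there is one piece, with vertex set $V$, empty boundary and value $\theta$. We perform round $i$ as long as $T_i\ge T_*$. It has two steps.

*Splitting.* Split every fractional piece with $w(A_P)>T_{i+1}$ into sets $A_1,A_2$ as above, with $T=T_i$. For $r=1,2$, the piece $A_r$ receives the value $x_P$ and the boundary $(\partial P\cap A_r)\cup(A_1\cap A_2)$. Each vertex owned by $P$ passes to one new piece that contains it.

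*Rounding.* Change the values of the fractional pieces within $[0,1]$, preserving the three sums in condition 2 and also the sum
$$\beta=\sum_Px_P\,w(\partial P).$$
Choose a vertex of the polytope of such values. There are four equations, so at most four pieces remain fractional. The three conditions now hold for round $i+1$.

The sum $\beta$ never decreases, and splitting $P$ raises it by at most $2\sigma(T_i)x_P$. Let $\beta^*$ be its final value. By condition 1, every vertex of $A_P$ is owned by $P$ or lies in $\partial P$. So $\sum_Px_Pw(A_P)\le Q+\beta^*$ at all times. The values of the pieces split in round $i$ therefore sum to at most $\min\{4,(Q+\beta^*)/T_{i+1}\}$, and
$$\beta^*\le\sum_{i\ge0}2\sigma(T_i)\min\Big\{4,\frac{Q+\beta^*}{T_{i+1}}\Big\}\cdot\mathbf 1[T_i\ge T_*].$$

In case 1, the terms decrease geometrically on both sides of $T_i=Q+\beta^*$. Thus $\beta^*=O(h^{3/2}\sqrt{Q+\beta^*})$, which gives $\beta^*=O(h^{3/2}\sqrt Q+h^3)$.

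In case 2, the terms with $T_i>Q+\beta^*$ sum to $O(t)$. Each of the remaining $O(\log(2+(Q+\beta^*)/t))$ terms is $O(t)$. This gives $\beta^*=O(t\log(2+Q/t))$.

At the end, let $x_u$ be the value of the piece that owns $u$, and put
$$I=\bigcup_{x_P=1}(A_P\setminus\partial P),\qquad B=\bigcup_{x_P=1}\partial P\ \cup\bigcup_{0<x_P<1}A_P .$$
By conditions 1 and 2, this is a $\theta$-share. By condition 3, $w(B)\le\beta^*+4T_*$.

**Case 3.** We use a theorem of Stromquist and Woodall [19]. Given $r$ nonatomic probability measures on an interval and $\theta\in[0,1]$, there is a union of at most $r$ intervals that has measure $\theta$ under each of them.

Take a path decomposition of width at most $t$, and order the vertices by the first bag that contains them. For every prefix of this order, the vertices of the prefix that have a neighbor outside it lie in a single bag. Represent the vertices, in this order, by consecutive unit intervals. Spread $w$, and the positive and negative parts of $f$ and $b$, uniformly over these intervals.

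After zero measures are discarded and the others normalized, the theorem gives a union of at most five intervals that contains a fraction $\theta$ of each measure. Let $x_u$ be the fraction of the interval of $u$ that lies in this union. Then the three equations of Definition 2.1 hold.

Consider each of the at most ten endpoints. Put into $B$ a vertex whose interval contains the endpoint, and also the bag associated with the prefix ending at that vertex. Let $I=\{u:x_u=1\}\setminus B$. All vertices with $0<x_u<1$ are in $B$. An edge from a vertex with $x=1$ to a vertex with $x=0$ spans an endpoint, so it has an end in $B$. Thus $(I,B,x)$ is a $\theta$-share, and $w(B)\le10(t+2)$. ∎
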